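\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Cliff}{\operatorname{Cliff}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Bundles computing Clifford indices]{Bundles computing Clifford indices on general curves and on plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Semistable vector bundle, Clifford index, Brill-Noether theory, K3 surface, plane curve}
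\subjclass[2020]{Primary: 14H60; Secondary: 14H51, 14J28}

\begin{abstract}
Bakker and Farkas conjectured that, on a general curve of odd genus $g\ge15$, every bundle computing the rank-$2$ Clifford index has exactly four independent sections. We prove this conjecture and deduce a surjectivity theorem valid for all pairs of pencils of minimal degree. In genus $13$, we find that there are precisely three bundles with more than four sections which compute this index. We also answer a question of Newstead by showing that, on a smooth plane curve, the Clifford index of any rank is computed only by direct sums of copies of the hyperplane bundle.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $C$ be a smooth projective curve of genus $g\ge4$ over the complex numbers. A vector bundle $E$ on $C$ of rank $n$ and slope $\mu(E)$ has \emph{Clifford index}
$$
\Cliff(E):=\mu(E)-\frac2n h^0(E)+2.
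$$
Following \cite{ln1}, we say that $E$ \emph{contributes} to $\Cliff_n(C)$ if it is semistable with $\mu(E)\le g-1$ and $h^0(E)\ge2n$. The number $\Cliff_n(C)$ is the least value of $\Cliff(E)$ among such bundles, and those which attain it are said to \emph{compute} $\Cliff_n(C)$. For $n=1$, one recovers the classical Clifford index $\Cliff(C)$.

Mercat's conjecture \cite{m} predicts that $\Cliff_n(C)=\Cliff(C)$. It is false in general, but it has been established in two basic cases. Bakker and Farkas \cite{bf} proved it for $n=2$ when $C$ is a general curve, and Feyzbakhsh and Li \cite{fl} proved it for all $n$ when $C$ is a smooth plane curve. The next problem is to decide which bundles compute the index. This was studied for $n=2$ in \cite{ln2,bf,n1}, and the questions left open in these two cases are recorded in \cite[Section 3]{n2}.

Our main concern is the general curve. Here $\Cliff_2(C)=\lfloor\frac{g-1}2\rfloor$ is always computed by bundles with $h^0=4$, for instance by direct sums of two pencils of minimal degree. For $6\le g\le9$ and for $g=11,13$, it is also computed by bundles with canonical determinant and $h^0>4$. Bakker and Farkas showed that $h^0>4$ is impossible for even $g\ge10$ \cite[Theorem 4]{bf}, and conjectured the same for odd $g\ge15$ (see also \cite[Question 3.10]{n2}). They reduced the conjecture to excluding bundles of degree $2g-2$ whose determinant is not canonical. We exclude these in every odd genus $g\ge11$.\\

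\noindent{\bf Theorem \ref{main}.} \emph{Let $C$ be a general curve of genus $g=2s+1\ge11$ and $E$ a bundle computing $\Cliff_2(C)$.
\begin{enumerate}
\item[(i)] If $h^0(E)>4$, then $E$ is stable, $\det E\simeq K_C$ and $h^0(E)=s+2$.
\item[(ii)] If $g\ge15$, then $h^0(E)=4$ and $E$ has degree $g+3$.
\end{enumerate}}
\medskip

Part (ii) is the conjecture of Bakker and Farkas. It implies that, for odd $g\ge15$, the multiplication map
$$
H^0(K_C\otimes A^*)\otimes H^0(K_C\otimes A'^*)\lra H^0(K_C^2\otimes A^*\otimes A'^*)
$$
is surjective for \emph{every} pair of pencils $A$, $A'$ of minimal degree (Corollary \ref{cmult}). For a general pair, this follows from work of Voisin \cite{v}. Part (i) settles the case $g=13$, which was left open in \cite[Example 6.5]{n1} because the general curve of this genus does not lie on a K3 surface.

As in \cite{bf}, we specialise $C$ to a curve $C_0$ on a K3 surface. The limit $E_0$ of $E$ is known to have canonical determinant, but this is a closed condition and does not pass back to $E$. We prove the stronger statement that $\bigwedge^2H^0(E_0)\ra H^0(K_{C_0})$ is surjective, whichever bundle occurs as the limit. This forces $h^0(\det E)\ge g$.

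For plane curves, we obtain an answer in all ranks. It settles \cite[Question 3.12]{n2}.\\

\noindent{\bf Theorem \ref{plane}.} \emph{Let $C$ be a smooth plane curve of degree $\delta\ge6$ with hyperplane bundle $H$. Then, for every $n\ge1$, the only bundle computing $\Cliff_n(C)$ is $H^{\oplus n}$.}\\

This was previously known for $n\le2$ (see \cite[Section 3]{ln2}). The corresponding statement for $\delta=5$ and all $n$ is \cite[Proposition 8.1]{ln3}.

Section \ref{back} contains the results which we quote from the literature. In Section \ref{k3}, we prove the surjectivity statement for curves on K3 surfaces, and in Section \ref{gen} we apply it to general curves. Section \ref{pl}, which is independent of the preceding two, deals with plane curves.

\section{Background and known results}\label{back}

We write $K_C$ for the canonical bundle of $C$ and $d_E$ for the degree of a bundle $E$. On a general curve of genus $2s+1$, the pencils of minimal degree are the line bundles $A$ with $d_A=s+2$ and $h^0(A)=2$. They satisfy $h^1(A)=s$.

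\begin{lem}\label{lbn}
Let $C$ be a general curve of genus $g=2s+1\ge11$ and $L$ a line bundle with $h^0(L)\ge2$ and $h^1(L)\ge2$. Then
$$
h^0(L)+h^1(L)\le s+2,
$$
with equality only if $h^0(L)=2$ or $h^1(L)=2$.
\end{lem}

\begin{proof}
The Brill-Noether theorem gives $h^0(L)h^1(L)\le2s+1$. So, if one factor is $2$, the other is at most $s$. If both are at least $3$ and their sum is at least $s+2$, then their product is at least $3(s-1)$. This exceeds $2s+1$, since $s\ge5$.
\end{proof}

The next lemma is \cite[Lemma 2.8]{ln2}.

\begin{lem}\label{llift}
Let $F$ and $G$ be vector bundles on a curve $C$. The multiplication map
$$
H^0(G)\otimes H^0(K_C\otimes F^*)\lra H^0(K_C\otimes F^*\otimes G)
$$
is surjective if and only if every extension $0\ra F\ra E\ra G\ra0$ with $h^0(E)=h^0(F)+h^0(G)$ splits.
\end{lem}

By a \emph{K3 curve} of genus $g$, we shall mean a smooth curve $C\in|\cO_S(1)|$, where $S$ is a K3 surface and $\cO_S(1)$ is an ample generator of $\Pic(S)$ of self-intersection $2g-2$. Such curves exist for every $g\ge4$. For a coherent sheaf $X$ on $S$ of rank $r$, we define integers $c(X)$ and $\ell(X)$ by
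$$
\det X\simeq\cO_S(c(X)),\qquad \chi(X)=r+\ell(X).
$$
The \emph{Mukai vector} $v(X):=(r,c(X),\ell(X))$ is additive in exact sequences, and $v(\cO_S)=(1,0,1)$. On $S$, stability always refers to the slope $c(X)/r$. A stable sheaf is simple, so Riemann-Roch and Serre duality give Mukai's inequality \cite{mu1}
\begin{equation}\label{eqmukai}
r\,\ell(X)\le(g-1)\,c(X)^2+1\qquad\mbox{for $X$ stable}.
\end{equation}

We need the following results of Bakker and Farkas \cite[Theorems 1 and 3 and Proposition 11]{bf}.

\begin{prop}\label{pbf}
Let $g=2s+1\ge11$.
\begin{enumerate}
\item[(i)] If $C$ is a general curve or a K3 curve of genus $g$, then $\Cliff_2(C)=s$.
\item[(ii)] Let $C\subset S$ be a K3 curve of genus $g$ and $E$ a bundle computing $\Cliff_2(C)$ with $h^0(E)>4$. Then $E\simeq F|_C$ for a stable vector bundle $F$ on $S$ with $v(F)=(2,1,s)$. In particular, $\det E\simeq K_C$ and $h^0(E)=s+2$.
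\end{enumerate}
\end{prop}

Bundles with canonical determinant on a general curve are controlled by a theorem of Teixidor i Bigas \cite{t}.

\begin{prop}\label{pte}
Let $C$ be a general curve of genus $g$ and $E$ a stable bundle of rank $2$ with $\det E\simeq K_C$ and $h^0(E)=k$. Then the map $S^2H^0(E)\ra H^0(S^2E)$ is injective. In particular,
$$
\tfrac12k(k+1)\le3g-3.
$$
\end{prop}

For plane curves, we shall use the bounds of Feyzbakhsh and Li \cite[Theorems 1.2 and 5.5]{fl}.

\begin{prop}\label{pfl}
Let $C$ be a smooth plane curve of degree $\delta\ge5$. Then $\Cliff_n(C)=\delta-4$ for all $n$. Moreover, let $E$ be a semistable bundle of rank $n$ and slope $\mu$.
\begin{enumerate}
\item[(i)] If $0\le\mu<\delta$, then
$$
\frac{h^0(E)}n\le\max\left\{3+\mu-\delta,\ 1+\frac{(\delta+1)\mu}{\delta^2-\mu}\right\}.
$$
\item[(ii)] If $\mu=x\delta$ with $1\le x\le\frac12(\delta-3)$, then
$$
\frac{h^0(E)}n\le1+\frac32x+\frac12x^2.
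$$
\end{enumerate}
\end{prop}

\section{Curves on K3 surfaces}\label{k3}

Throughout this section, $C\subset S$ is a K3 curve of genus $g=2s+1$ with $s\ge5$. Let us call a torsion-free sheaf $X$ on $S$ \emph{negative} if $c(Y)<0$ for every non-zero subsheaf $Y$ of $X$. An extension of negative sheaves is negative. Moreover, a torsion-free sheaf with $c=-1$ is negative if and only if it is stable.

The argument for our first lemma is of the kind used for Lazarsfeld-Mukai bundles in \cite{l} and \cite{bf}. We shall apply it to sheaves which are not given as kernels of evaluation maps.

\begin{lem}\label{lquot}
Let $X$ be a negative sheaf on $S$ with $v(X)=(s+2,-2,s+2)$. Then $X$ has a stable quotient $Q$ of rank $1$ or $2$ with $c(Q)=-1$.
\end{lem}

\begin{proof}
Since $(s+2)^2>8s+1$, it follows from \eqref{eqmukai} that $X$ is not stable. So $X$ has a non-zero subsheaf of rank less than $s+2$ and slope at least $-\frac2{s+2}$. As $X$ is negative, this subsheaf has $c=-1$ and rank at least $\frac12(s+2)$.

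Choose a subsheaf $G\subset X$ of maximal rank subject to $c(G)=-1$. Its saturation also has $c=-1$, so we may suppose that $Q:=X/G$ is torsion-free. Then $c(Q)=-1$, and the rank $r$ of $Q$ satisfies $1\le r\le\frac12(s+2)$.

The sheaf $G$ is negative. So is $Q$, because the inverse image in $X$ of a non-zero subsheaf of $Q$ with $c\ge0$ would have $c=-1$ and larger rank than $G$. Hence $G$ and $Q$ are both stable, and \eqref{eqmukai} gives
$$
s+2=\ell(G)+\ell(Q)\le\frac{2s+1}{s+2-r}+\frac{2s+1}r=\frac{(2s+1)(s+2)}{r(s+2-r)}.
$$
Thus $r(s+2-r)\le2s+1$. For $3\le r\le\frac12(s+2)$, the left hand side is at least $3(s-1)>2s+1$. It follows that $r\le2$.
\end{proof}

\begin{lem}\label{lgen}
Let $F$ be a stable vector bundle on $S$ with $v(F)=(2,1,s)$ and $h^0(F)=s+2$. Then there is an exact sequence
\begin{equation}\label{eqeval}
0\ra M\ra H^0(F)\otimes\cO_S\ra F\ra0,
\end{equation}
in which $M$ is a stable vector bundle with $v(M)=(s,-1,2)$.
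\end{lem}

\begin{proof}
Let $M$ and $I$ be the kernel and the image of the evaluation map. We show first that $M$ is negative. If not, it has a non-zero subsheaf $Y$ with $c(Y)\ge0$. Since $I$ is torsion-free, we can take $Y$ to be saturated in $H^0(F)\otimes\cO_S$. The Pl\"ucker coordinates of $Y$ are sections of $\cO_S(-c(Y))$, so $c(Y)=0$ and they are constant. Hence $Y=U\otimes\cO_S$ for a non-zero subspace $U$ of $H^0(F)$. This is impossible, since $H^0(M)=0$.

It follows that $c(I)=-c(M)>0$. By stability of $F$, the sheaf $I$ has rank $2$ and $c(I)=1$. So $F/I$ has finite length $t$, and
$$
v(M)=(s+2,0,s+2)-(2,1,s-t)=(s,-1,2+t).
$$
Being negative with $c=-1$, the sheaf $M$ is stable. Now \eqref{eqmukai} gives $s(2+t)\le2s+1$, so $t=0$. Thus \eqref{eqeval} is exact and $M$ is locally free.
\end{proof}

\begin{prop}\label{pmult}
Let $F$ be as in Lemma \ref{lgen}. Then the multiplication map
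$$
H^0(F)\otimes H^0(F)\lra H^0(F\otimes F)
$$
is surjective.
\end{prop}

\begin{proof}
Tensoring \eqref{eqeval} by $F$, we see that the cokernel of this map embeds in $H^1(M\otimes F)$. By Serre duality, this space is dual to $\Ext^1(M,F^*)$. It is therefore enough to show that every extension
\begin{equation}\label{eqext}
0\ra F^*\ra X\ra M\ra0
\end{equation}
splits.

The bundles $F^*$ and $M$ are stable with Mukai vectors $(2,-1,s)$ and $(s,-1,2)$. So $X$ is negative and $v(X)=(s+2,-2,s+2)$. Let $X\ra Q$ be the quotient given by Lemma \ref{lquot}. The slope of $Q$ is $-1$ or $-\frac12$, while that of $M$ is $-\frac1s>-\frac12$. Hence $\Hom(M,Q)=0$, and the composite
$$
\varphi:F^*\ra X\ra Q
$$
is non-zero.

Since $F^*$ is stable of slope $-\frac12$ and $Q$ is stable, this forces $Q$ to have rank $2$ and $\varphi$ to be injective. The composite $F^*\ra Q\subset Q^{**}$ is then an injective homomorphism of vector bundles with the same rank and determinant, and so is an isomorphism. Hence $\varphi$ is an isomorphism and \eqref{eqext} splits.
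\end{proof}

\begin{cor}\label{cdet}
Let $E$ be a bundle computing $\Cliff_2(C)$ with $h^0(E)>4$. Then the determinant map
$$
\textstyle\bigwedge^2H^0(E)\lra H^0(\det E)=H^0(K_C)
$$
is surjective.
\end{cor}

\begin{proof}
Write $E\simeq F|_C$ as in Proposition \ref{pbf}(ii). We have $F(-1)\simeq F^*$, and $H^0(F^*)=0$ by stability. So $H^0(F)\ra H^0(E)$ is injective and, by Serre duality, $H^2(F)=0$. This gives
$$
s+2=\chi(F)\le h^0(F)\le h^0(E)=s+2,
$$
so Proposition \ref{pmult} applies to $F$. Since $F\otimes F\simeq S^2F\oplus\cO_S(1)$, the map $\bigwedge^2H^0(F)\ra H^0(\cO_S(1))$ is surjective. So is the restriction map $H^0(\cO_S(1))\ra H^0(K_C)$, because $H^1(\cO_S)=0$. The composite of these two maps factors through the determinant map of $E$.
\end{proof}

\begin{rem}
Multiplication maps of this type appear in Mukai's program for recovering $S$ from $C$, where they govern the tangent spaces of a Brill-Noether locus on the fixed curve $C$. The symmetric part of the map in Proposition \ref{pmult} is used in this way by Arbarello, Bruno and Sernesi \cite[Section 3]{abs}. Corollary \ref{cdet} is closely related to the infinitesimal part of Feyzbakhsh's theorem \cite{f}, proved by wall-crossing, that this locus is isomorphic to the moduli space of the bundles $F$. We shall use the corollary when $C$ is deformed away from the K3 locus.
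\end{rem}

\section{General curves of odd genus}\label{gen}

Fix $g=2s+1\ge11$. Let $\Sigma$ be the subset of the moduli space $\cM_g$ consisting of the curves $C$ which carry a semistable bundle $E$ of rank $2$ with
\begin{equation}\label{eqbad}
d_E\le2g-2,\quad h^0(E)>4,\quad\Cliff(E)\le s,\quad\det E\not\simeq K_C.
\end{equation}
Any such bundle has $d_E\ge0$, so these bundles form a bounded family and $\Sigma$ is constructible.

\begin{prop}\label{pclos}
The closure of $\Sigma$ in $\cM_g$ contains no K3 curve.
\end{prop}

\begin{proof}
Suppose that it contains a K3 curve $C_0$. Then there exist a smooth connected pointed curve $(B,0)$, a smooth projective family $\pi:\cC\ra B$ with fibre $C_0$ over $0$, and a vector bundle on $\cC\setminus C_0$ whose restriction $E_b$ to each fibre $C_b$, $b\ne0$, is semistable and satisfies \eqref{eqbad}. Shrinking $B$, we may assume that $k:=h^0(E_b)$ is independent of $b\ne0$. After a finite base change, the bundle extends to a vector bundle $\cE$ on $\cC$ whose restriction $E_0$ to $C_0$ is semistable. This is semistable reduction for vector bundles (see \cite{la}, or \cite[Theorem 1.21]{s} for the relative setting).

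By semicontinuity, $h^0(E_0)\ge k>4$. So $E_0$ contributes to $\Cliff_2(C_0)$, and Proposition \ref{pbf}(i) gives
$$
s\le\Cliff(E_0)\le\Cliff(E_b)\le s.
$$
Hence $h^0(E_0)=k$ and $E_0$ computes $\Cliff_2(C_0)$. By Proposition \ref{pbf}(ii), we have $\det E_0\simeq K_{C_0}$. In particular, all the $E_b$ have degree $2g-2$.

Since $h^0$ is constant in the family, every section of $E_0$ extends to a section of $\pi_*\cE$ near $0$. By Corollary \ref{cdet}, the space $H^0(\det E_0)$ is spanned by exterior products of sections of $E_0$. So all its elements extend to sections of $\pi_*\det\cE$ near $0$. The sheaf $\pi_*\det\cE$ is torsion-free, hence locally free, and we have just shown that its fibre at $0$ maps onto a space of dimension $g$. It follows that $h^0(\det E_b)\ge g$ for all $b$.

The only line bundle of degree $2g-2$ with $g$ independent sections is the canonical bundle. So $\det E_b\simeq K_{C_b}$, contradicting \eqref{eqbad}.
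\end{proof}

\begin{theorem}\label{main}
Let $C$ be a general curve of genus $g=2s+1\ge11$ and $E$ a bundle computing $\Cliff_2(C)$.
\begin{enumerate}
\item[(i)] If $h^0(E)>4$, then $E$ is stable, $\det E\simeq K_C$ and $h^0(E)=s+2$.
\item[(ii)] If $g\ge15$, then $h^0(E)=4$ and $E$ has degree $g+3$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\Cliff(E)=s$ by Proposition \ref{pbf}(i).

(i): Since $\cM_g$ is irreducible, Proposition \ref{pclos} shows that the general curve does not lie in $\Sigma$. So $\det E\simeq K_C$. Then $\mu(E)=2s$, and $\Cliff(E)=s$ gives $h^0(E)=s+2$.

If $E$ were strictly semistable, it would be an extension of two line bundles of degree $g-1$. One of these, say $L$, would satisfy
$$
h^0(L)=h^1(L)\ge\tfrac12(s+2)>2.
$$
This is excluded by Lemma \ref{lbn}.

(ii): If $h^0(E)>4$, then (i) and Proposition \ref{pte} give $\frac12(s+2)(s+3)\le6s$. This is equivalent to $(s-1)(s-6)\le0$, so $g\le13$. Hence $h^0(E)=4$ when $g\ge15$, and then $d_E=2s+4=g+3$.
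\end{proof}

We can now answer \cite[Question 3.10]{n2} in every genus $g\ge10$.

\begin{cor}\label{call}
Let $C$ be a general curve of genus $g\ge10$. There exists a bundle $E$ computing $\Cliff_2(C)$ with $h^0(E)>4$ if and only if $g=11$ or $g=13$. For $g=11$, these bundles are parametrised by a K3 surface. For $g=13$, there are exactly three of them.
\end{cor}

\begin{proof}
There are no such bundles for even $g$ by \cite[Theorem 4]{bf}, and none for odd $g\ge15$ by Theorem \ref{main}(ii). By Theorem \ref{main}(i), for $g=11$ and $g=13$ they are precisely the stable bundles of rank $2$ with determinant $K_C$ and $h^0=7$ and $8$ respectively. The former are parametrised by a K3 surface by a theorem of Mukai \cite{mu2}. Farkas, Jensen and Payne \cite{fjp} proved that the number of the latter is three.
\end{proof}

\begin{cor}\label{cmult}
Let $C$ be a general curve of genus $g=2s+1\ge11$ and let $A$, $A'$ be pencils of minimal degree. If $g\ge15$ or $A\not\simeq A'$, then the multiplication map
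$$
H^0(K_C\otimes A^*)\otimes H^0(K_C\otimes A'^*)\lra H^0(K_C^2\otimes A^*\otimes A'^*)
$$
is surjective.
\end{cor}

\begin{proof}
Suppose that the map is not surjective. By Lemma \ref{llift}, there is a non-split extension
$$
0\ra A\ra E\ra K_C\otimes A'^*\ra0
$$
with $h^0(E)=s+2$. We claim that $E$ is semistable.

If not, $E$ has a line subbundle $L$ with $d_L\ge g$. Since $d_A<g$, the induced map $L\ra K_C\otimes A'^*$ is non-zero, and it is not an isomorphism because the extension does not split. So $L\simeq K_C\otimes A'^*(-D)$ and $E/L\simeq A(D)$ for an effective divisor $D$ of degree $e$, where $1\le e\le s-3$.

Let $N$ denote either $A(D)$ or $A'(D)$. Then $h^0(N)\ge2$ and
$$
h^1(N)=h^0(N)+s-2-e>h^0(N).
$$
Lemma \ref{lbn} gives $2h^0(N)\le e+4$, with equality only if $h^0(N)=2$. As $e\ge1$, the inequality is strict. Hence
$$
h^0(E)\le h^0(A(D))+h^1(A'(D))<(e+4)+(s-2-e)=s+2.
$$
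This contradiction proves the claim.

Thus $E$ computes $\Cliff_2(C)$ and has $h^0(E)>4$. Since $\det E\simeq K_C\otimes A\otimes A'^*$, Theorem \ref{main} shows that $A\simeq A'$ and $g\le13$.
\end{proof}

\begin{rem}
The bound $g\ge15$ in Theorem \ref{main}(ii) is optimal by Corollary \ref{call}. So is the bound $g\ge11$ in (i). Indeed, a general curve of genus $9$ has $42$ line bundles of degree $8$ with $h^0=3$. The direct sum of any two of them computes $\Cliff_2(C)=4$, and its determinant need not be canonical.

Proposition \ref{pte} is used only to exclude bundles with canonical determinant. Theorem \ref{main}(i) and the case $A\not\simeq A'$ of Corollary \ref{cmult} do not depend on it.
\end{rem}

\section{Smooth plane curves}\label{pl}

In this section, $C$ is a smooth plane curve of degree $\delta\ge6$ with hyperplane bundle $H$. Thus $K_C\simeq H^{\delta-3}$, $g-1=\frac12\delta(\delta-3)$ and $C$ has gonality $\delta-1$. Dualising the evaluation sequence of $H$, we obtain
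\begin{equation}\label{eqspan}
0\ra H^*\ra\cO_C^{\oplus3}\ra E_H\ra0,
\end{equation}
where $E_H$ has rank $2$ and degree $\delta$, and $h^0(E_H^*)=0$. Every quotient line bundle of $E_H$ is generated and non-trivial, and therefore has degree at least $\delta-1$. So $E_H$ is stable.

The two steps in the proof of the next proposition, tensoring with \eqref{eqspan} and splitting extensions of $H$ by itself, are taken from the treatment of quintics in \cite[Propositions 4.18 and 8.1]{ln3}. In higher degree, the estimate which they require is supplied by Proposition \ref{pfl}.

\begin{prop}\label{pslope}
Let $E$ be a semistable bundle on $C$ of rank $n$ and slope $\delta$.
\begin{enumerate}
\item[(i)] If $\Hom(H,E)=0$, then $h^0(E)\le\frac{35}{12}n$.
\item[(ii)] If $h^0(E)\ge3n$, then $E\simeq H^{\oplus n}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i): The tensor product of \eqref{eqspan} with $E$ gives $3h^0(E)\le h^0(E_H\otimes E)$. The bundle $E_H\otimes E$ is semistable of rank $2n$ and slope $\frac32\delta$. Since $\delta\ge6$, Proposition \ref{pfl}(ii) applies to it with $x=\frac32$ and yields
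$$
h^0(E_H\otimes E)\le2n\left(1+\frac94+\frac98\right)=\frac{35}4n.
$$

(ii): By (i), there is a non-zero homomorphism $H\ra E$. As $E$ is semistable of slope $d_H$, this makes $H$ a subbundle of $E$. If $n=1$, we are done. Otherwise $E/H$ is semistable of slope $\delta$ with $h^0(E/H)\ge3(n-1)$. By induction on $n$, we have an exact sequence
$$
0\ra H\ra E\ra H^{\oplus(n-1)}\ra0,
$$
and so $h^0(E)=3n$. The curve $C$ is projectively normal, so the map
$$
H^0(H)\otimes H^0(H^{\delta-4})\lra H^0(H^{\delta-3})
$$
is surjective. By Lemma \ref{llift}, the sequence splits.
\end{proof}

\begin{theorem}\label{plane}
Let $C$ be a smooth plane curve of degree $\delta\ge6$ with hyperplane bundle $H$. Then, for every $n\ge1$, the only bundle computing $\Cliff_n(C)$ is $H^{\oplus n}$.
\end{theorem}

\begin{proof}
By Proposition \ref{pfl}, $\Cliff_n(C)=\delta-4$, and $H^{\oplus n}$ computes this value. Conversely, let $E$ be a bundle of slope $\mu$ computing $\Cliff_n(C)$. Then
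\begin{equation}\label{eqline}
\frac{h^0(E)}n=3+\frac12(\mu-\delta).
\end{equation}
Since $h^0(E)\ge2n$, we have $\mu\ge\delta-2$.

Suppose first that $\mu<\delta$. Then $3+\mu-\delta$ is smaller than the right hand side of \eqref{eqline}. The function $f(y):=1+\frac{(\delta+1)y}{\delta^2-y}$ is convex on $[\delta-2,\delta]$, and
$$
f(\delta-2)=1+\frac{\delta^2-\delta-2}{\delta^2-\delta+2}<2,\qquad f(\delta)=1+\frac{\delta+1}{\delta-1}<3.
$$
So $f(\mu)$ is also smaller than the right hand side of \eqref{eqline}. This contradicts Proposition \ref{pfl}(i).

Hence $\mu=x\delta$ with $1\le x\le\frac12(\delta-3)$. By Proposition \ref{pfl}(ii),
$$
\delta-4=\Cliff(E)\ge\delta x-3x-x^2=\delta-4+(x-1)(\delta-4-x).
$$
Since $\delta-4-x\ge\frac12(\delta-5)>0$, we conclude that $x=1$. So $\mu=\delta$ and $h^0(E)=3n$, and Proposition \ref{pslope}(ii) gives $E\simeq H^{\oplus n}$.
\end{proof}

\end{document}
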